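\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\def\Re{{\rm{Re}}\,}
\def\Im{{\rm{Im}}\,}
\def\D{{\mathcal D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[The range of Cardy's formula]{The range of Cardy's formula with spin at large central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We count the primary operators of prescribed left and right weight in unitary two-dimensional conformal field theories of large central charge. We find an explicit curve, well below the Hawking--Page transition, such that a spectrum which is sparse below the curve obeys Cardy's formula above it. For positive spectra invariant under $\tau\mapsto-1/\tau$ the curve is best possible.
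\end{abstract}

\maketitle

{\small \noindent {\sc Keywords:} Cardy's formula, modular bootstrap, maximum principle, Mellin transform}
\bigskip

\section{Introduction and statement of the main results}

This paper is concerned with the distribution of the weights $(h_1,h_2)$ of the primary operators in a unitary conformal field theory whose central charge $c$ is large. Put
$$
A=\frac{\pi(c-1)}{12},\qquad x_j=\sqrt{\max\left(\frac{24h_j}{c-1}-1,\,0\right)}\qquad(j=1,2).
$$
Cardy's formula \cite{cardy} predicts that the logarithm of the number of primaries near $x=(x_1,x_2)$ is
\begin{equation}\label{cardy}
S(x)=2A(x_1+x_2),
\end{equation}
the entropy of a rotating black hole in three dimensions \cite{strom}. Cardy's argument applies for fixed $c$ and large $x$, whereas for black holes one needs fixed $x$ and large $c$. In the latter regime Hartman, Keller and Stoica \cite{hks} proved the formula without spin for $h_1+h_2>c/6$, provided that there are not too many light operators. With spin they conjectured the range
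\begin{equation}\label{hks}
x_1x_2>1,
\end{equation}
and their conjecture was proved by Dey, Pal and Qiao \cite{dpq}. The boundary of (\ref{hks}) is the Hawking--Page transition. Below it, in the so-called enigmatic range, the black holes do not dominate the partition function at any real temperature, and it has been an open problem which of them are still forced by modular invariance. The results of \cite{bosw} and \cite{pq} on large spin need $x_1\to\infty$, while Chang, Liu and Ma \cite{clm} construct particular spectra with black hole entropy. We show that for sparse spectra the answer is the region
\begin{equation}\label{region}
\D=\left\{x\in(0,\infty)^2\ :\ \sinh\frac{\pi x_1}{2}\,\sinh\frac{\pi x_2}{2}>1\right\}.
\end{equation}
It contains all points with $x_1x_2\geqslant 4/\pi^2$. At spin zero it begins at $x_1=x_2=\frac2\pi\log(1+\sqrt2)=0.561\ldots$, and for large spin its boundary $x_2\sim\frac4\pi e^{-\pi x_1/2}$ is exponentially close to extremality. For instance, if $x_1=3$, then (\ref{hks}) requires $x_2>1/3$, whereas $x_2>0.012$ suffices for (\ref{region}).
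\smallskip

Only positivity and one functional equation will be used. For $c>25$ let
$$
\chi_0(\beta)=e^{A\beta}(1-e^{-2\pi\beta}),\qquad \chi_h(\beta)=e^{(A-2\pi h)\beta}\quad(h>0).
$$
By a {\it spectrum} we mean a positive measure $\mu$ on $[0,\infty)^2$, of mass one at the origin (the vacuum), such that
$$
Z(\beta)=\int\chi_{h_1}(\beta_1)\chi_{h_2}(\beta_2)\,d\mu(h_1,h_2)
$$
converges for all $\beta=(\beta_1,\beta_2)\in(0,\infty)^2$ and satisfies
\begin{equation}\label{feq}
Z(1/\beta)=\sqrt{\beta_1}\sqrt{\beta_2}\;Z(\beta),\qquad\mbox{where}\quad 1/\beta:=(1/\beta_1,1/\beta_2).
\end{equation}
The counting measure of the Virasoro primaries of a compact unitary theory with both central charges equal to $c$ is a spectrum. In that case $Z$ is the torus partition function multiplied by two Dedekind eta-functions, and (\ref{feq}) expresses its invariance under $\tau\mapsto-1/\tau$.

Some hypothesis on the enigmatic range is unavoidable, since symmetric orbifolds have more states there than (\ref{cardy}) predicts \cite{hks}. For $\eta>0$ let $\D_\eta=\D+(\eta,\eta)$; these sets increase to $\D$ as $\eta\to0$. Given $0<\eps\leqslant\frac1{20}$, we call a spectrum {\it $(\eta,\eps)$-sparse} if it is split into positive measures, $\mu=\mu_L+\mu_H$, such that $\mu_H$ is supported on $h_1,h_2\geqslant(1-\eps)\frac{c-1}{24}$ and
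\begin{equation}\label{light}
\int\exp\left(-\eps\sqrt{ch_1}-\eps\sqrt{ch_2}\right)d\mu_L\leqslant e^{\eps c},
\end{equation}
\begin{equation}\label{heavy}
\int_{x\notin\D_\eta}e^{-(1+\eps)S(x)}\,d\mu_H\leqslant e^{\eps c}.
\end{equation}
Thus the operators of low twist carry little entropy, and below the curve there are essentially no more states than (\ref{cardy}) allows. Both conditions are upper bounds, and nothing is assumed about the number of states in $\D_\eta$. We write $Z_L$ and $Z_H$ for the contributions of $\mu_L$ and $\mu_H$ to $Z$.

Combining the bootstrap argument of \cite{hks} with the maximum principle on a family of holomorphic curves in the space of complex temperatures, we obtain an asymptotic formula with exponentially small error:

\begin{Theorem}\label{Th1}
For any $\eta>0$ there are $\eps,\kappa>0$ such that, as $c\to\infty$,
$$
Z_H(1/\xi)=\sqrt{\xi_1\xi_2}\;Z_L(\xi)\left(1+O(e^{-\kappa c})\right),
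$$
uniformly for all $(\eta,\eps)$-sparse spectra and all $\xi\in\D_\eta$.
\end{Theorem}

\noindent A sequence of split spectra with $c\to\infty$ will be called a {\it sparse family} if there is an $\eta>0$ such that, for every $\eps$, all but finitely many of them are $(\eta,\eps)$-sparse. Our second result shows that $\D$ cannot be enlarged:

\begin{Theorem}\label{Th2}
For any compact set $K\subset(0,\infty)^2\setminus\overline{\D}$ there is a $\kappa>0$ with the following property. For every sufficiently large $c$ there exists a spectrum which consists of the vacuum and a measure $\rho^*(x)\,dx_1dx_2$ on $(0,\infty)^2$, where
$$
0\leqslant\rho^*(x)\leqslant Ae^{S(x)}\quad\mbox{for all }x,\qquad \rho^*(x)\leqslant e^{S(x)-\kappa c}\quad\mbox{for }x\in K.
$$
These spectra form a sparse family.
\end{Theorem}

The spectra in Theorem \ref{Th2} are continuous and their spins $h_1-h_2$ are not restricted to integers. So $\D$ is the exact range for positivity and (\ref{feq}), which is the setting of \cite{hks}. We do not decide whether invariance under $\tau\mapsto\tau+1$ forces a still larger range.

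From Theorem \ref{Th1} we shall deduce Cardy's formula throughout $\D$.

\begin{Corollary}\label{Cor1}
For any sparse family and any fixed $\xi\in\D$ and $\delta>0$, as $c\to\infty$,
$$
\Bigl|\log\mu\bigl\{|x_1-\xi_1|\leqslant\delta,\ |x_2-\xi_2|\leqslant\delta\bigr\}-S(\xi)\Bigr|\leqslant4\delta A+o(c).
$$
\end{Corollary}

If the vacuum is the only light operator, as in pure gravity, then windows of bounded size suffice and the logarithmic correction to the entropy is determined too:

\begin{Corollary}\label{Cor2}
Consider a sparse family in which $\mu_L$ is the vacuum alone, fix $\xi\in\D$, and put $h_j^*=\frac{c-1}{24}(1+\xi_j^2)$. Then, for any sufficiently large constant $L$, as $c\to\infty$,
$$
\mu\bigl\{(h_1-h_1^*)^2+(h_2-h_2^*)^2\leqslant L^2\bigr\}\asymp\frac{e^{S(\xi)}}{c}.
$$
\end{Corollary}

\noindent Section 2 contains the basic estimates and the construction of the curves. In Section 3 we establish the key Proposition \ref{Prop1}, from which Theorem \ref{Th1} and both corollaries follow. Theorem \ref{Th2} is proved in Section 4 by a dual argument with Mellin transforms.

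\section{Preliminaries}

For points of the positive quadrant we write $|\xi|=\xi_1+\xi_2$. The functions $Z$, $Z_L$, $Z_H$ are holomorphic for $\Re\beta_1,\Re\beta_2>0$, and (\ref{feq}) persists there, with principal square roots. Our object of study is the remainder
$$
R(\beta)=Z_H(\beta)-\frac{Z_L(1/\beta)}{\sqrt{\beta_1}\sqrt{\beta_2}}
=Z(\beta)-\left(Z_L(\beta)+\frac{Z_L(1/\beta)}{\sqrt{\beta_1}\sqrt{\beta_2}}\right).
$$
The expression in brackets satisfies (\ref{feq}), hence so does $R$. We measure the size of the whole heavy spectrum by
$$
m=e^{4\eps A}+\int e^{-(1+\eps)S(x)}\,d\mu_H .
$$
Note that $c\leqslant4A$. Since $\chi_{h_j}(1/\xi_j)\geqslant e^{-A\xi_j}$ for heavy states with $x_j\leqslant\xi_j$, we have
\begin{equation}\label{count}
\mu_H\{x_1\leqslant\xi_1,\ x_2\leqslant\xi_2\}\leqslant e^{A|\xi|}Z_H(1/\xi).
\end{equation}

\begin{Lemma}\label{trivial}
Assume (\ref{light}). Then $m$ is finite and, with $u_j=\Re\beta_j>0$,
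\begin{align}
|Z_L(\beta)|&\leqslant4\exp\Bigl(4\eps A+A\sum_j\Bigl(u_j+\frac{\eps}{u_j}\Bigr)\Bigr),\label{ZL}\\
|Z_H(\beta)|&\leqslant m\exp\Bigl(A\sum_j\Bigl(\frac{1+3\eps}{u_j}+\eps u_j\Bigr)\Bigr).\label{ZH}
\end{align}
If in addition $C^{-1}\leqslant|\beta_j|\leqslant C$ for $j=1,2$, then
\begin{equation}\label{Rtriv}
|R(\beta)|\leqslant5C^2m\exp\Bigl((1+4C^2\eps)A\min\Bigl(\sum_j\frac1{\Re\beta_j},\ \sum_j\frac1{\Re(1/\beta_j)}\Bigr)\Bigr).
\end{equation}
\end{Lemma}

\begin{proof}
For $\xi_1,\xi_2\geqslant1$ the functional equation gives
$$
Z_H(1/\xi)\leqslant\sqrt{\xi_1\xi_2}\,Z(\xi)\leqslant|\xi|\,e^{A|\xi|}\int e^{-2\pi(h_1+h_2)}d\mu .
$$
By (\ref{count}), a unit square in the $x$-plane with upper right corner $\xi\in\mathbb{N}^2$ has $\mu_H$-measure $O_\mu(|\xi|e^{S(\xi)})$. Summing over these squares we find $m<\infty$.

The bound (\ref{ZL}) follows from (\ref{light}), from $|\chi_h(\beta)|\leqslant2e^{(A-2\pi h)\Re\beta}$ and from
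$$
2\pi uh\geqslant\eps\sqrt{ch}-\frac{\eps^2c}{8\pi u}\geqslant\eps\sqrt{ch}-\frac{\eps A}{u}.
$$
For heavy states $A-2\pi h_j\leqslant-Ax_j^2+\eps A$, and $ux_j^2\geqslant2(1+\eps)x_j-(1+\eps)^2/u$. This yields (\ref{ZH}).

Under the last hypothesis we have $u_j\leqslant C^2/u_j$, $\Re(1/\beta_j)\leqslant1/u_j$ and $1/\Re(1/\beta_j)\leqslant C^2/u_j$. Thus (\ref{ZL}) and (\ref{ZH}) imply
$$
|R(\beta)|\leqslant5Cm\exp\Bigl((1+4C^2\eps)A\sum_j\frac1{u_j}\Bigr).
$$
Applying this also to $1/\beta$ and using (\ref{feq}) for $R$, we get (\ref{Rtriv}).
\end{proof}

The image of the vacuum under (\ref{feq}) has an explicit density. Let $\lambda=\sqrt{1-2\pi/A}$ and $\rho(x)=\rho_1(x_1)\rho_1(x_2)$, where
\begin{equation}\label{rho}
\begin{split}
\rho_1(y)&=2\sqrt{A/\pi}\,\bigl(\cosh 2Ay-\cosh2A\lambda y\bigr)\\
&=\sqrt{A/\pi}\;e^{2Ay}\bigl(1-e^{-2A(1+\lambda)y}\bigr)\bigl(1-e^{-2A(1-\lambda)y}\bigr).
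\end{split}
\end{equation}
Here $A(1-\lambda)$ lies in $[\pi,2\pi]$ and tends to $\pi$. A Gaussian integral shows that
\begin{equation}\label{vac}
\int_0^\infty e^{-A\beta y^2}\rho_1(y)\,dy=\frac{\chi_0(1/\beta)}{\sqrt\beta}.
\end{equation}
In particular, the vacuum together with $\rho(x)\,dx$ is a spectrum.
\smallskip

We turn to the curves. Let $\Omega$ be the complex plane slit along $(-\infty,0]$ and $[1,\infty)$. The functions below extend continuously to the closed upper and to the closed lower half-plane, and we count both edges of each slit as part of the boundary. The function
$$
F(w)=\int_0^1\frac{du}{\sqrt{1-wu^2}}=\frac{\arcsin\sqrt w}{\sqrt w}
$$
is holomorphic off $[1,\infty)$, and $F'>0$ on $(-\infty,1)$. We have
$$
\sqrt w\,F(-w)=\arsinh\sqrt w\quad(w\geqslant0),\qquad \sqrt w\,F(w\pm i0)=\frac\pi2\pm i\arcosh\sqrt w\quad(w\geqslant1).
$$
Moreover, $\Re F>0$, also on the slit, and $|F(w)|\sim\frac12|w|^{-1/2}\log|w|$ as $w\to\infty$. Hence
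\begin{equation}\label{Fsize}
|F(w)|\asymp(1+|w|)^{-1/2}\log(2+|w|).
\end{equation}
For $0<a<1$ and $t\in\Omega$ we define
$$
P_a(t)=\frac{2}{\pi\sqrt{1-a}}\,F\Bigl(\frac{t-a}{1-a}\Bigr),\qquad
Q_a(t)=P_{1-a}(1-t)=\frac{2}{\pi\sqrt a}\,F\Bigl(\frac{a-t}{a}\Bigr),
$$
$$
b_a(t)=\frac{P_a(t)}{Q_a(t)},\qquad z_a(t)=(t-a)P_a(t)Q_a(t),\qquad s(a)=\frac2\pi\arsinh\sqrt{\frac{1-a}{a}},
$$
$$
H_a(t)=s(a)+\frac1\pi\int_1^t\Bigl(\frac{P_a(u)}{\sqrt u}-\frac{Q_a(u)}{\sqrt{1-u}}\Bigr)du,\qquad U_a=-z_a\log b_a-H_a .
$$
We abbreviate $\mathcal{H}_a=H_a+H_{1-a}$ and $\mathcal{U}_a=U_a+U_{1-a}$. The function $s$ decreases from $\infty$ to $0$, and
\begin{equation}\label{dual}
\sinh\frac{\pi s(a)}2\,\sinh\frac{\pi s(1-a)}2=1,
\end{equation}
so that $(s(a),s(1-a))$ runs through the boundary of $\D$. Finally, put
$$
W(z)=2\sigma\log\sigma-\sigma-\Re(z\log z)\qquad\mbox{for}\quad\sigma=\Re z>0;
$$
on the positive axis $W(\sigma)=\sigma\log\sigma-\sigma$.

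\begin{Lemma}\label{curves}
The following statements hold, with implied constants which are uniform for $a$ in compact subsets of $(0,1)$.
\begin{enumerate}
\item[(i)] $b_a(1-t)=1/b_{1-a}(t)$ and $z_a(1-t)=-z_{1-a}(t)$. The functions $\mathcal{H}_a$ and $\mathcal{U}_a$ are invariant under $t\mapsto1-t$.
\item[(ii)] On both edges of $[1,\infty)$,
$$
\frac1{\Re b_a}=\Re z_a=\Re H_a\geqslant s(a),\qquad z_a=(\Re z_a)^2\,b_a,\qquad\Re U_a=W(z_a).
$$
\item[(iii)] In $\Omega$ and on its boundary,
$$
|b_a|\asymp1,\qquad\Re b_a\gg\frac1{\log(2+|t|)},\qquad|z_a|+|H_a|+|U_a|\ll\log^2(2+|t|).
$$
\item[(iv)] On $[0,1]$ the function $b_a$ increases strictly from $s(1-a)$ to $1/s(a)$, and $H_a<1/b_a$ for $0\leqslant t<1$.
\item[(v)] On $[a,1]$ the function $z_a$ increases strictly from $0$ to $s(a)$, and $U_a<W(z_a)$ for $a<t<1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Im t>0$ and $\theta=\arg(t-a)$. The integrand defining $P_a$ has its argument in $(0,\frac{\pi-\theta}2)$, and the one defining $Q_a$ has its argument in $(-\frac\theta2,0)$. Hence $0<\arg b_a<\frac\pi2$. By reflection $\Re b_a>0$ in all of $\Omega$, so the principal value $\log b_a$ is well defined.

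The first two identities in (i) are immediate from the definitions, as is $H_a'(1-t)=-H'_{1-a}(t)$. Thus $\mathcal{H}_a(1-t)-\mathcal{H}_a(t)$ is constant, and it vanishes at $t=\frac12$. The assertion on $\mathcal{U}_a$ follows.

For real $t>a$ put $p=\sqrt{t-a}\,P_a$ and $g=\sqrt{t-a}\,Q_a$, so that $b_a=p/g$ and $z_a=pg$. Then
$$
g=\frac2\pi\arsinh\sqrt{\frac{t-a}a},\qquad g'=\frac1{\pi\sqrt{t(t-a)}},\qquad g(1)=s(a).
$$
For $t\geqslant1$ we have $\Re p=1$, whence $\Re b_a=1/g$, $\Re z_a=g$ and $z_a=g^2b_a$. For $t>1$ the quotient $Q_a/\sqrt{1-t}$ is purely imaginary. Therefore $\Re H_a'=g'$ and $\Re H_a=g$. Consequently $\Re U_a=-\Re(z_a\log(z_a/g^2))-g=W(z_a)$, which proves (ii).

The first and the last estimate in (iii) follow from (\ref{Fsize}). The second one holds on $[0,1]$ by positivity, on $[1,\infty)$ by (ii), and on $(-\infty,0]$ by (i), (ii) and $\Re b_a=|b_a|^2\,\Re(1/b_a)$. It extends to both half-planes, because a positive harmonic function is at least the Poisson integral of its boundary values, and $[-|t|,|t|]$ has harmonic measure $\frac12$ at $t$.

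On $(0,1)$ we have $P_a'>0>Q_a'$, so $b_a'>0$; the values at the end points come from (i) and (ii). For $a<t<1$,
$$
p=\frac2\pi\arcsin\sqrt{\frac{t-a}{1-a}}\in(0,1),\qquad p'=\frac1{\pi\sqrt{(1-t)(t-a)}},
$$
and therefore $H_a'=pg'-gp'=-g^2b_a'$. By analytic continuation,
\begin{equation}\label{Hprime}
H_a'=-(t-a)Q_a^2\,b_a'\qquad\mbox{in }\Omega .
\end{equation}
Since $(t-a)P_a^2<1$ on $(0,1)$, we obtain there
$$
\Bigl(\frac1{b_a}-H_a\Bigr)'=-\frac{b_a'}{b_a^2}\bigl(1-(t-a)P_a^2\bigr)<0 .
$$
As $1/b_a-H_a$ vanishes at $t=1$, this gives (iv). Finally, $z_a=pg$ increases on $[a,1]$, and (\ref{Hprime}) shows that $U_a'=-z_a'\log b_a$. Hence
$$
\bigl(W(z_a)-U_a\bigr)'=z_a'\log(z_ab_a)=z_a'\log p^2<0\qquad(a<t<1).
$$
Again the difference vanishes at $t=1$, and (v) follows.
\end{proof}

The real points of these curves cover the regions which we need.

\begin{Lemma}\label{cover}
Let $K_1\subset\{\xi\in\D:\xi_1\xi_2\leqslant2\}$ and $K_2\subset(0,\infty)^2\setminus\overline\D$ be compact. Then there are a compact interval $I\subset(0,1)$ and a number $\kappa_0>0$ with the following properties.
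\begin{enumerate}
\item[(i)] For any $\xi\in K_1$ there exists $(a,t)\in I\times(0,1)$ with
$$
\bigl(b_a(t),b_{1-a}(t)\bigr)=1/\xi,\qquad\mathcal{H}_a(t)\leqslant|\xi|-\kappa_0 .
$$
\item[(ii)] For any $\sigma\in K_2$ there exists $(a,t)\in I\times(0,1)$ with
$$
\bigl(z_a(t),z_{1-a}(t)\bigr)=\sigma,\qquad\mathcal{U}_a(t)\leqslant W(\sigma_1)+W(\sigma_2)-\kappa_0 .
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $t_1(a)$ and $t_2(a)$ be the points of $[0,1]$ at which $|b_a-1/\xi_1|$ and $|b_{1-a}-1/\xi_2|$, respectively, are minimal. By Lemma \ref{curves}(iv) they are unique and depend continuously on $a$. The pair $(t_1,t_2)$ equals $(1,0)$ for $a$ near $0$ and $(0,1)$ for $a$ near $1$. So $t_1=t_2=t$ for some $a$. If $t=1$, then $\xi_1\leqslant s(a)$ and $\xi_2\leqslant s(1-a)$, contrary to $\xi\in\D$. If $t=0$, then (\ref{dual}) gives
$$
\xi_1\xi_2\geqslant\frac1{s(a)s(1-a)}\geqslant\frac{\pi^2}4>2,
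$$
which is excluded too. Hence $0<t<1$, and both minima are zero.

We have $s(a)\leqslant\xi_1$ and $s(1-a)\leqslant\xi_2$, so $a$ stays in a compact interval $I$. The pairs $(a,t)\in I\times[0,1]$ which represent a point of $K_1$ form a compact set on which $t<1$. On this set the continuous function $1/b_a+1/b_{1-a}-\mathcal{H}_a$ has a positive minimum by Lemma \ref{curves}(iv).

(ii) By (\ref{dual}), the numbers $a$ with $s(a)\geqslant\sigma_1$ and $s(1-a)\geqslant\sigma_2$ form an interval $[a_-,a_+]$ with $a_-<a_+$, and all these intervals lie in one compact interval $I\subset(0,1)$. For such $a$ define $t_1,t_2\in(0,1]$ by $z_a(t_1)=\sigma_1$ and $z_{1-a}(t_2)=\sigma_2$. Then $t_1<t_2=1$ at $a_-$ and $t_2<t_1=1$ at $a_+$. So $t_1=t_2<1$ for some intermediate $a$. Since $z_a(t)>0$ forces $t>a$, the inequality follows from Lemma \ref{curves}(v) by compactness, as before.
\end{proof}

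\begin{Lemma}\label{PL}
Let $\Phi$ be holomorphic in $\Omega$, continuous up to both edges of the slits, and of growth at most $\exp(O(\log^2(2+|t|)))$. If $|\Phi|\leqslant M$ on the slits, then $|\Phi|\leqslant M$ in $\Omega$.
\end{Lemma}

\noindent This is the Phragm\'en--Lindel\"of theorem for the strip $0<\Re w<\frac\pi2$ (see \cite[Section 2.3]{ransford}), which $t=\sin^2w$ maps conformally onto $\Omega$.

\section{The key proposition}

At $\beta=1/\xi$ the main term in Theorem \ref{Th1} has size about $e^{A|\xi|}$. The bound (\ref{Rtriv}) is smaller than this only in the range (\ref{hks}). By moving to complex temperatures we obtain a saving in all of $\D$.

\begin{Proposition}\label{Prop1}
For any $\eta>0$ there are $\eps_1,\kappa_1>0$ such that the following holds for $\eps\leqslant\eps_1$ and all sufficiently large $c$. If a split spectrum satisfies the support condition on $\mu_H$ and (\ref{light}), then
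$$
|R(1/\xi)|\leqslant m\,e^{(1-\kappa_1)A|\xi|}\qquad\mbox{for all}\quad\xi\in\D_\eta .
$$
\end{Proposition}

\subsection{Proof of Proposition \ref{Prop1}}

First let $\xi_1\xi_2\geqslant2$. Then $|\xi|\geqslant2$ and $1/\xi_1+1/\xi_2\leqslant|\xi|/2$. The functional equation gives
$$
R(1/\xi)=\sqrt{\xi_1\xi_2}\,Z_H(\xi)-Z_L(1/\xi).
$$
In view of (\ref{ZL}), (\ref{ZH}) and $\eps\leqslant\frac1{20}$ we get, for large $c$,
$$
|R(1/\xi)|\leqslant m\,(|\xi|+4)\,e^{5A|\xi|/8}\leqslant m\,e^{3A|\xi|/4}.
$$

The remaining points lie in $K_1=\{\xi\in\overline{\D_\eta}:\xi_1\xi_2\leqslant2\}$. This is a compact subset of $\D$, because $\xi_1,\xi_2\geqslant\eta$ there. Let $I$ and $\kappa_0$ be as in Lemma \ref{cover}. By Lemma \ref{curves}(iii) there is a constant $C=C(\eta)$ such that $|b_a|$ and $|b_{1-a}|$ lie in $[C^{-1},C]$ for $a\in I$. Put $A'=(1+4C^2\eps)A$ and
$$
\Phi(t)=R\bigl(b_a(t),b_{1-a}(t)\bigr)\,e^{-A'\mathcal{H}_a(t)} .
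$$
This function is holomorphic in $\Omega$ and continuous up to the boundary. It meets the growth condition of Lemma \ref{PL} by (\ref{Rtriv}) and Lemma \ref{curves}(iii). By parts (i) and (ii) of that lemma,
$$
\Re\mathcal{H}_a=\frac1{\Re b_a}+\frac1{\Re b_{1-a}}\quad(t\geqslant1),\qquad
\Re\mathcal{H}_a=\frac1{\Re(1/b_a)}+\frac1{\Re(1/b_{1-a})}\quad(t\leqslant0).
$$
Thus (\ref{Rtriv}) shows that $|\Phi|\leqslant5C^2m$ on both slits, and hence in $\Omega$. Choosing $(a,t)$ according to Lemma \ref{cover}(i), we arrive at
$$
|R(1/\xi)|\leqslant5C^2m\exp\bigl((1+4C^2\eps)A(|\xi|-\kappa_0)\bigr).
$$
Since $|\xi|$ is bounded on $K_1$, this implies the assertion if $\eps_1$ and $\kappa_1$ are small enough in terms of $\eta$. \qed

\subsection{Proof of Theorem \ref{Th1}}

Fix $\eps\leqslant\eps_1$. We first bound $m$ in terms of itself, as is done for the heavy partition function in \cite{hks}. Cover $\D_\eta$ by squares of side $1/A$ whose upper right corners $\xi$ lie in $A^{-1}\mathbb{N}^2$. If a square meets $\D_\eta$, then its corner belongs to $\D_\eta$. On the square we have $S(x)\geqslant2A|\xi|-4$, so by (\ref{count}) its contribution to $m$ is at most
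$$
e^8e^{-(1+2\eps)A|\xi|}Z_H(1/\xi).
$$
By (\ref{ZL}) and Proposition \ref{Prop1},
\begin{equation}\label{split}
\begin{split}
Z_H(1/\xi)&=\sqrt{\xi_1\xi_2}\,Z_L(\xi)+R(1/\xi)\\
&\leqslant e^{A|\xi|}\bigl(4|\xi|\,e^{(4+2/\eta)\eps A}+m\,e^{-\kappa_1A|\xi|}\bigr).
\end{split}
\end{equation}
There are at most $n$ corners with $A|\xi|=n$, and none unless $n\geqslant2\eta A$. The states outside $\D_\eta$ are controlled by (\ref{heavy}). Hence
$$
m\leqslant2e^{4\eps A}+4e^8e^{(4+2/\eta)\eps A}\sum_{n\geqslant1}n^2e^{-2\eps n}+e^8m\sum_{n\geqslant2\eta A}ne^{-\kappa_1n}.
$$
For large $c$ the last term is at most $m/2$. As $m$ is finite, we conclude that
\begin{equation}\label{mbound}
m\leqslant e^{(5+2/\eta)\eps A}\qquad\mbox{for}\quad c\geqslant c_0(\eta,\eps).
\end{equation}

All contributions to $Z_L(\xi)$ are positive, and the vacuum alone shows that
\begin{equation}\label{mainlow}
\sqrt{\xi_1\xi_2}\,Z_L(\xi)\gg_\eta e^{A|\xi|}\qquad(\xi\in\D_\eta).
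\end{equation}
So in the first line of (\ref{split}) the ratio of the second term to the first is
$$
\ll_\eta m\,e^{-\kappa_1A|\xi|}\leqslant\exp\bigl(((5+2/\eta)\eps-2\eta\kappa_1)A\bigr).
$$
It remains to choose $\eps$ with $(5+2/\eta)\eps\leqslant\eta\kappa_1$. \qed

\subsection{Proof of Corollary \ref{Cor1}}

Decreasing $\eta$ only weakens (\ref{heavy}), so we may assume $\xi\in\D_\eta$. Let $B$ denote the box in question and let $\eps$ be small and fixed. The constants implied in $O(\eps A)$ do not depend on $\eps$. By (\ref{light}) and (\ref{mbound}),
$$
\mu(B)\leqslant e^{O(\eps A)}+m\,e^{(1+\eps)(S(\xi)+4\delta A)}\leqslant e^{S(\xi)+4\delta A+O(\eps A)}.
$$
For the lower bound observe that heavy states satisfy
$$
\chi_{h_1}(1/\xi_1)\chi_{h_2}(1/\xi_2)\leqslant\exp\Bigl(A|\xi|-S(x)-A\sum_j\frac{(x_j-\xi_j)^2}{\xi_j}+O(\eps A)\Bigr).
$$
Outside $B$ the last sum is at least $\theta(1+|x|)$ with some $\theta=\theta(\xi,\delta)>0$. If $2\eps\leqslant\theta$, the states outside $B$ therefore contribute at most $m\,e^{A|\xi|-\theta A+O(\eps A)}$ to $Z_H(1/\xi)$. For small $\eps$ this is $o(e^{A|\xi|})$. On the other hand, $Z_H(1/\xi)\gg e^{A|\xi|}$ by Theorem \ref{Th1} and (\ref{mainlow}). Since $S(x)\geqslant S(\xi)-4\delta A$ in $B$, it follows that
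$$
\mu(B)\gg e^{S(\xi)-4\delta A-O(\eps A)}.
$$
Letting $\eps\to0$ we obtain the corollary. \qed

\subsection{Proof of Corollary \ref{Cor2}}

We use band-limited test functions, following Mukhametzhanov and Zhiboedov \cite{mz} and Mukhametzhanov and Pal \cite{mp}. Put $u=1/\xi$, and again assume $\xi\in\D_\eta$. By Proposition \ref{Prop1} and (\ref{mbound}) there is a $\kappa_2>0$ such that
$$
|R(\beta)|\leqslant\exp\bigl(A(1/\beta_1+1/\beta_2-\kappa_2)\bigr)
$$
for real $\beta$ near $u$. For complex $\beta$ near $u$, (\ref{Rtriv}) and (\ref{mbound}) with $\eps\to0$ give
$$
|R(\beta)|\leqslant\exp\bigl(A(1/\Re\beta_1+1/\Re\beta_2+o(1))\bigr).
$$
Hence, for a small fixed $r$ and large $c$, the function
$$
v=A^{-1}\log|R|-|\xi|-\kappa_2/8
$$
is at most $0$ on the polydisc $|\beta_j-u_j|\leqslant r$, and at most $-\kappa_2$ at its real points. In a half-disc of radius $r$ the diameter has harmonic measure greater than $\frac12$ at the points of height at most $r/3$ above the centre. Applying the two-constants theorem \cite[Section 4.3]{ransford} in one variable after the other, we get $v(u+i\theta)\leqslant-\kappa_2/4$, that is,
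\begin{equation}\label{complex}
|R(u+i\theta)|\leqslant e^{A|\xi|-\kappa_2A/8}\qquad\mbox{for}\quad|\theta_1|,|\theta_2|\leqslant r/3 .
\end{equation}

Let $w(h)=\exp\bigl(-S(\xi)-2\pi\sum_ju_j(h_j-h_j^*)\bigr)$. By (\ref{vac}), the function $e^{-A|\xi|}R(u+i\theta)$ is, up to a factor of modulus one, the Fourier transform with respect to $h$ of the measure $w\,(d\mu_H-\rho\,dx)$. Let $\psi$ be a fixed Schwartz function whose Fourier transform is supported in $[-r/3,r/3]^2$. Then (\ref{complex}) yields
$$
\int\psi(h-h^*)\,w\,d\mu_H=\int\psi(h-h^*)\,w\rho\,dx+O(e^{-\kappa_2A/8}).
$$
The density of $w\rho\,dx$ with respect to $dh_1dh_2$ is
$$
\prod_{j=1}^2\frac{\pi}{Ax_j}\,\rho_1(x_j)\,e^{-2Ax_j}\,e^{-A(x_j-\xi_j)^2/\xi_j}\qquad(x_1,x_2>0).
$$
By (\ref{rho}), $A$ times this density is bounded, and for fixed $h-h^*$ it tends to a constant $C_\xi>0$. By dominated convergence,
$$
A\int\psi(h-h^*)\,w\,d\mu_H\longrightarrow C_\xi\int\psi(h)\,dh .
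$$
Now fix an admissible function $k$ which is everywhere positive, for instance a non-negative one convolved with a Gaussian. Let $L$ be so large that $(L^2-h_1^2-h_2^2)k(h)$ has a positive integral. On the disc of radius $L$ about $h^*$ we have $w\asymp e^{-S(\xi)}$. The choice $\psi=k$ gives the upper bound. The choice $\psi=(L^2-h_1^2-h_2^2)k$, which is admissible and negative outside the disc, gives the lower bound. \qed

\section{The Mellin transform}

It remains to show that states can be removed from $\rho$ anywhere outside $\overline\D$. Let $V$ be the real linear span of the functions
$$
f_\beta(x)=e^{-A(\beta_1x_1^2+\beta_2x_2^2)}-\frac{e^{-A(x_1^2/\beta_1+x_2^2/\beta_2)}}{\sqrt{\beta_1\beta_2}}\qquad(\beta_1,\beta_2>0),
$$
with the norm $\|f\|=\int|f|\rho\,dx$. All integrals are taken over $(0,\infty)^2$. Adding a density orthogonal to $V$ to a spectrum preserves (\ref{feq}). The elements of $V$ are eigenfunctions of the Fourier transform with eigenvalue $-1$, a viewpoint which goes back to \cite{fk} and \cite{hmr}. The idea of estimating such eigenfunctions by applying the maximum principle to their Mellin transforms is known from the work on the Cohn--Elkies bound in \cite{openai}. For $f\in V$ and $\Re z_1,\Re z_2>0$ put
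$$
M_f(z)=\int f(x)\,x_1^{2Az_1-1/2}x_2^{2Az_2-1/2}\,dx .
$$

\begin{Lemma}\label{mellin}
For any compact set $K_2\subset(0,\infty)^2\setminus\overline\D$ there is a $\kappa_0>0$ such that, as $c\to\infty$,
$$
M_f(\sigma)\ll\|f\|\exp\bigl(2A(W(\sigma_1)+W(\sigma_2))-\kappa_0A\bigr),
$$
uniformly for $f\in V$ and $\sigma\in K_2$.
\end{Lemma}

\begin{proof}
Let $\gamma(z)=\frac12A^{-Az-1/4}\Gamma(Az+\frac14)$ and $G(z)=M_f(z)/(\gamma(z_1)\gamma(z_2))$. For $f=f_\beta$ we find
$$
G(z)=(\beta_1\beta_2)^{-1/4}\bigl(\beta_1^{-Az_1}\beta_2^{-Az_2}-\beta_1^{Az_1}\beta_2^{Az_2}\bigr).
$$
So for every $f\in V$ the function $G$ is entire and of exponential type, and $G(-z)=-G(z)$.

Consider one variable $z$ whose real part $\sigma$ exceeds a fixed positive constant. By (\ref{rho}) we have $\rho_1(y)\gg\min(1,y)^2e^{2Ay}$. Further, the maximum of $y^{2A\sigma'}e^{-2Ay}$ is $e^{2AW(\sigma')}$. Using this with $\sigma'=\sigma-\frac1{4A}$ and $\sigma'=\sigma-\frac5{4A}$, we obtain
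$$
y^{2A\sigma-1/2}\ll e^{2AW(\sigma)}\rho_1(y)\qquad(y>0).
$$
Stirling's formula gives
\begin{equation}\label{stirling}
|\gamma(z)|\asymp A^{-1/2}|z|^{-1/4}\exp\bigl(A\,\Re(z\log z-z)\bigr).
\end{equation}
Since $W(z)=2W(\sigma)-\Re(z\log z-z)$, it follows that
\begin{equation}\label{Gbound}
G(z_1,z_2)\ll A\,|z_1z_2|^{1/4}\,\|f\|\,e^{A(W(z_1)+W(z_2))}
\end{equation}
whenever $\Re z_1$ and $\Re z_2$ exceed a fixed positive constant.

Let $I$ and $\kappa_0$ be as in Lemma \ref{cover}. For $a\in I$ put
$$
\Phi(t)=G\bigl(z_a(t),z_{1-a}(t)\bigr)\,e^{-A\,\mathcal{U}_a(t)-\mathcal{H}_a(t)} .
$$
On $[1,\infty)$, Lemma \ref{curves} shows that $\Re z_a\geqslant s(a)$, that $\Re U_a=W(z_a)$ and that $|z_a|^{1/4}\ll|e^{H_a}|$; the same holds for $1-a$. Thus (\ref{Gbound}) gives $\Phi\ll A\|f\|$ on this slit. The bound carries over to $(-\infty,0]$ by Lemma \ref{curves}(i), because $G$ is odd and the right-hand side of (\ref{Gbound}) is symmetric. By Lemma \ref{curves}(iii) we may apply Lemma \ref{PL}, so $\Phi\ll A\|f\|$ in $\Omega$. Choosing $(a,t)$ according to Lemma \ref{cover}(ii), we get
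$$
G(\sigma)\ll A\,\|f\|\,e^{A(W(\sigma_1)+W(\sigma_2)-\kappa_0)} .
$$
Together with (\ref{stirling}) this is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{Th2}}

Choose $r>0$ so small that the closed $r$-neighbourhood $K_2$ of $K$, in the maximum norm, is still contained in $(0,\infty)^2\setminus\overline\D$. By (\ref{rho}),
$$
\rho_1(y)=\sum_{n\geqslant0}d_ny^n\qquad\mbox{with}\quad0\leqslant d_n\leqslant2\sqrt{A/\pi}\,\frac{(2A)^n}{n!}.
$$
Let $\rho_K$ be the sum of those terms $d_{n_1}d_{n_2}x_1^{n_1}x_2^{n_2}$ of $\rho$ for which the point $\sigma$ with coordinates $\sigma_j=(n_j+\frac12)/(2A)$ lies in $K_2$. Then $0\leqslant\rho_K\leqslant\rho$. If $x\in K$ and $c$ is large, every omitted term has $|n_j-2Ax_j|>rA$ for some $j$. The usual tail bound for the Poisson distribution with mean $2Ax_j$ therefore yields a $\kappa_3>0$ with
\begin{equation}\label{tail}
\rho(x)-\rho_K(x)\ll Ae^{S(x)-\kappa_3A}\qquad(x\in K).
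\end{equation}

The sum $\rho_K$ has $O(A^2)$ terms. For each of them $n!\geqslant(n/e)^n$ implies $d_{n_j}\ll\sqrt A\,e^{-2AW(\sigma_j)}$. Hence Lemma \ref{mellin} shows that, for large $c$,
$$
\Bigl|\int f\rho_K\,dx\Bigr|\leqslant\delta\|f\|\quad\mbox{for all }f\in V,\qquad\mbox{where}\quad\delta=e^{-\kappa_0A/2}.
$$
By the Hahn--Banach theorem, applied in $L^1(\rho\,dx)$, there is a real measurable function $\phi$ with $|\phi|\leqslant\delta$ such that $\rho_K-\phi\rho$ is orthogonal to $V$. Put
$$
\rho^*=\rho-(1-\delta)(\rho_K-\phi\rho).
$$
Then $\delta^2\rho\leqslant\rho^*\leqslant2\rho\leqslant Ae^{S}$. By (\ref{vac}) and the orthogonality, the vacuum together with $\rho^*dx$ is a spectrum. Moreover $\rho^*\leqslant\rho-\rho_K+2\delta\rho$, so (\ref{tail}) gives the required bound on $K$.

Finally, take the vacuum for $\mu_L$. Then (\ref{light}) is trivial, and the integral in (\ref{heavy}) is at most $A\int e^{-\eps S}dx=(4\eps^2A)^{-1}$. So the family is sparse. \qed
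\medskip

\textsc{Remark.} Both theorems rest on the same pair of functions $P_a$, $Q_a$. Their quotient is an inverse temperature, their product with $t-a$ is a Mellin variable, and $H_a$ and $U_a$ are related by a Legendre transformation. At $t=1$ both $1/b_a$ and $z_a$ equal $s(a)$, which is why the two arguments meet along the curve (\ref{dual}).

\end{document}
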